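\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\num}{\equiv}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
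\numberwithin{equation}{section}


\begin{document}
\title[Anti-canonical volumes of $3$-folds in char $p>5$]{A short proof of the boundedness of anti-canonical volumes of klt Calabi--Yau $3$-fold pairs in characteristic $p>5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das proved that $\vol_X(-K_X)$ is bounded when $(X,\Delta)$ ranges over the projective klt $3$-fold pairs in characteristic $p>5$ with $K_X+\Delta\num0$ and coefficients in a fixed DCC set. We give a short proof, which also yields an explicit bound. Besides the minimal model program and adjunction, it uses only a count of sections and a count of degrees on a curve. Neither the ACC for log canonical thresholds nor the global ACC for surfaces is invoked.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fano varieties are among the building blocks of the minimal model program (MMP). The Borisov--Alexeev--Borisov (BAB) conjecture predicts that they form a bounded family once the dimension and a positive lower bound for the log discrepancies are fixed. Its numerical part is the following.

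\begin{conjecture}[Weak-BAB Conjecture]
Given $n$ and $\delta>0$, there is a constant $M$ such that $\vol_X(-K_X)\le M$ for every projective $\delta$-log canonical pair $(X,\Delta)$ of dimension $n$ with $-(K_X+\Delta)$ ample.
\end{conjecture}

Both conjectures are theorems of Alexeev for surfaces \cite{Ale94} and of Birkar in characteristic $0$ \cite{Bir19,Bir21}. For $3$-folds in sufficiently large characteristic, see the recent preprint of X.~Jiang \cite{Jia26}, which credits the boundedness to J.~Liu \cite{Liu26}. A variant of the Weak-BAB conjecture restricts the coefficients instead of the discrepancies. It was proved in characteristic $0$ by Hacon, M\textsuperscript{c}Kernan and Xu \cite[Theorem B]{HMX14}, and for $3$-folds in every characteristic $p>5$ by Das \cite[Theorem 1.3]{Das18}. We reprove the theorem of Das in the following effective form.

\begin{theorem}\label{thm:main}
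Let $k$ be an algebraically closed field of characteristic $p>5$, let $I\subseteq[0,1)$ be a DCC set, and let $\sigma=\sigma(I)>2$ be the number in Definition \ref{def:sigma}. Suppose that $(X,\Delta)$ is a klt pair such that
\begin{enumerate}
\item $X$ is a projective $3$-fold over $k$,
\item $\Delta$ has coefficients in $I$,
\item $K_X+\Delta\num0$, and
\item $-K_X$ is big.
\end{enumerate}
Then
\[
\vol_X(-K_X)\le 54\left(\frac{\sigma}{\sigma-2}\right)^3.
\]
\end{theorem}

\begin{remark}
The coefficients may be irrational, $K_X$ need not be $\mbQ$-Cartier, and the bound does not depend on $k$. For $I=\{1-\frac1m\mid m\ge1\}$, Hurwitz's classical computation gives $\sigma=\frac12+\frac23+\frac67$, so the bound is $54\cdot85^3$.
\end{remark}

The proof in \cite{Das18} follows \cite[Lemma 6.1]{HMX14}; see also the exposition in \cite[\S3.1]{HMX16}. One perturbs $\Delta$ to create a log canonical place, runs an MMP to a Mori fiber space, and applies adjunction. We keep this strategy. Das obtains the final contradiction from the ACC for log canonical thresholds on $3$-folds, the global ACC for numerically trivial surface pairs, and ACC theorems that he develops for curves and surfaces over imperfect fields. The volume bound for such pairs in \cite{Jia26} also uses the ACC for thresholds. Here all these ACC theorems are replaced by the two short lemmas of Section \ref{sec:dim-one}. The MMP is taken as a black box, in the form of two statements that \cite{Das18} also uses.

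The idea that two intersecting log canonical places reduce a question about coefficients on a $3$-fold to one on a curve is known. Compare M\textsuperscript{c}Kernan--Prokhorov \cite{MP04} and the systematic treatment, in terms of coregularity, by Figueroa--Moraga--Peng \cite{FMP22}. That reduction does not reach the case of a single place on a model of Picard number one, which is where the global ACC for surfaces was needed. Our contribution is to exclude this case by using the volume a second time.

\medskip
\textbf{Idea of the Proof of Theorem \ref{thm:main}:}
Consider the log canonical pairs $(X,B)$ with $K_X+B\num0$ and $B\ge(1-\ve)\Delta$, for an explicit $\ve>0$. A degree count on curves shows that such a pair has at most one log canonical place $S$, and that $S$ is a divisor on a model $W$ of Picard number one. If the volume is large, we can create such a place. We then move $B$ along a segment, on $X$ or on $W$, keeping the log discrepancy of $S$ equal to zero, until it has multiplicity greater than $3$ at a smooth point. A second place must appear on the way, which is a contradiction.

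\section{Preliminaries}
We work over $k$, in dimension at most $3$. Log resolutions and the negativity lemma are available; see \cite[2.3, 2.4]{Bir16}.

\begin{definition}
A \emph{sub-pair} $(V,B)$ consists of a normal projective variety $V$ and an $\mbR$-divisor $B$ such that $K_V+B$ is $\mbR$-Cartier. It is a \emph{pair} if $B\ge0$, and it is \emph{Calabi--Yau} if $K_V+B\num0$. We write $A(T;V,B)$ for the log discrepancy of a prime divisor $T$ on or over $V$, and we identify divisors that define the same valuation. A sub-pair is \emph{sub-klt} if all its log discrepancies are positive. The terms klt, plt, dlt and lc refer to pairs and are as in \cite{Kol13}. An \emph{lc place} of an lc pair is a prime divisor of log discrepancy $0$.
\end{definition}

For a normal projective $3$-fold $X$ we put
\[
\vol_X(-K_X)=\limsup_{m\to\infty}\frac{h^0(X,\mcO_X(-mK_X))}{m^3/6}.
\]

\subsection{DCC sets}
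A set of real numbers is \emph{DCC} if it contains no infinite strictly decreasing sequence. For $H\subseteq[0,1]$, let $\Sigma(H)$ be the set of finite sums of elements of $H$, allowing repetitions and the empty sum. Put
\[
J=\{1\}\cup\left\{\frac{m-1+f}{m}\ \middle|\ m\in\mbZ_{>0},\ f\in\Sigma(I),\ f\le1\right\}.
\]
This set contains $I\cup\{0,1\}$. The next lemma is standard; cf.\ \cite[Lemma 4.4]{MP04}.

\begin{lemma}\label{lem:dcc}
The set $\Sigma(J)$ is DCC. If $f\in\Sigma(J)$ and $f\le1$, then $\frac{m-1+f}{m}\in J$ for every integer $m\ge1$.
\end{lemma}

\begin{proof}
If $H$ is DCC, then so is $\Sigma(H)$. Indeed, in a decreasing sequence of sums the number of non-zero summands is bounded, so along a subsequence this number is constant and each summand is non-decreasing. In a strictly decreasing sequence in $J$, the terms after the first are bounded away from $1$. Hence $m$ is constant along a subsequence, which contradicts the DCC for $\Sigma(I)$. So $J$ and $\Sigma(J)$ are DCC.

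For the second statement we may assume $f<1$. Elements of $J\setminus\Sigma(I)$ are at least $\frac12$, so at most one of them occurs in $f$. Thus $f=\frac{n-1+g}{n}+h$ with $n\ge1$ and $g,h\in\Sigma(I)$. Then $g+nh<1$ and $\frac{m-1+f}{m}=\frac{mn-1+(g+nh)}{mn}\in J$.
\end{proof}

\begin{definition}\label{def:sigma}
Let $\sigma$ be the least element of $\Sigma(J)$ that is greater than $2$.
\end{definition}

For the rest of the article we fix $\ve$ with $0<\ve<1-2/\sigma$. Thus
\begin{equation}\label{eqn:gap}
s\in\Sigma(J)\ \text{ and }\ (1-\ve)s\le2\quad\Longrightarrow\quad s\le2.
\end{equation}

\subsection{Adjunction}
We use Shokurov's description of the different. See \cite[Propositions 4.1 and 4.2]{Bir16} and \cite[\S3.3, \S4.1]{Kol13}.

\begin{proposition}[Different]\label{pro:different}
Let $(V,B)$ be an lc pair, let $S$ be a component of $\rd B$ with normalization $S^n$, and let $G_i$ be the other components of $B$. For a pair $(V,\Theta)$ with $\Theta=S+\sum\theta_iG_i$, let $\Theta_S$ be the different, so that
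\[
(K_V+\Theta)|_{S^n}\sim_\mbR K_{S^n}+\Theta_S.
\]
Then $(S^n,B_S)$ is lc. Moreover, each prime divisor $P$ on $S^n$ satisfies one of the following.
\begin{enumerate}
\item No $G_i$ contains the image of $P$, and $\mult_P\Theta_S=1$ for all such $\Theta$.
\item There are integers $m\ge1$ and $l_i\ge0$, with $l_i>0$ exactly when $G_i$ contains the image of $P$, such that for all such $\Theta$
\[
\mult_P\Theta_S=\frac{m-1+\sum l_i\theta_i}{m}.
\]
\end{enumerate}
\end{proposition}

\begin{remark}
Case (2) is the case where $(V,S)$ is plt at the generic point of the image of $P$. There each $mG_i$ is Cartier, and $l_i=\mult_P(mG_i|_{S^n})$. The formula follows from the case $\Theta=S$ by linearity of the different, so $(V,\Theta)$ need not be lc.
\end{remark}

\subsection{The minimal model program}

\begin{theorem}[{\cite[Theorem 1.6]{Bir16}}]\label{thm:dlt}
For an lc $3$-fold pair $(V,B)$, there are a $\mbQ$-factorial dlt pair $(Y,B_Y)$ and a birational morphism $f:Y\to V$ such that $K_Y+B_Y=f^*(K_V+B)$ and every $f$-exceptional prime divisor has coefficient $1$ in $B_Y$.
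\end{theorem}

\begin{theorem}[{\cite[Theorem 1.7]{BW17}}]\label{thm:mfs}
If $(Y,C)$ is a $\mbQ$-factorial dlt $3$-fold pair and $K_Y+C$ is not pseudo-effective, then some $(K_Y+C)$-MMP ends with a Mori fiber space.
\end{theorem}

\section{Lemmas}
The three lemmas of this section are standard. The first is the usual count of sections, as in \cite[Lemma 6.1]{Kol97}, applied at two points.

\begin{lemma}\label{lem:two-points}
Let $(X,\Delta)$ be a Calabi--Yau $3$-fold pair with $\vol_X(-K_X)>54/\ve^3$. For any smooth closed points $x,y\in X$, there is a Calabi--Yau pair $(X,\Phi)$ such that $\Phi\ge(1-\ve)\Delta$, $\mult_x\Phi>3$ and $\mult_y\Phi>3$.
\end{lemma}

\begin{proof}
Choose $c>3/\ve$ with $2c^3<\vol_X(-K_X)$. Vanishing to order $\lceil cm\rceil$ at $x$ and $y$ imposes at most $2c^3m^3/6+O(m^2)$ linear conditions on $H^0(X,\mcO_X(-mK_X))$. So for some $m>0$ there is $D\in|-mK_X|$ of multiplicity at least $cm$ at both points. Take $\Phi=(1-\ve)\Delta+\frac\ve mD$. Then
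\[
K_X+\Phi=(1-\ve)(K_X+\Delta)+\tfrac\ve m(mK_X+D)
\]
is $\mbR$-Cartier and numerically trivial.
\end{proof}

Note that a $3$-fold pair whose boundary has multiplicity greater than $3$ at a smooth closed point is not lc, as one sees by blowing up the point.

\begin{lemma}\label{lem:segment}
Let $(V,B_0)$ be an lc pair, let $(V,B_1)$ be a pair that is not lc, and put $B_t=(1-t)B_0+tB_1$. Then for some $t\in[0,1)$ the pair $(V,B_t)$ is lc and has an lc place $T$ with $A(T;V,B_1)<0$.
\end{lemma}

\begin{proof}
For each prime divisor $T$ on a common log resolution, $A(T;V,B_t)$ is an affine function of $t$ that is non-negative at $0$. Finitely many of these functions, and at least one, are negative at $1$. Among these, take one with the smallest zero $t$.
\end{proof}

\begin{lemma}\label{lem:crepant}
Let $(V,B)$ be a Calabi--Yau sub-pair and $V\bir W$ a birational map to a normal projective $\mbQ$-factorial variety. Put
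\[
B_W=\sum_{T}\bigl(1-A(T;V,B)\bigr)T,
\]
where $T$ runs over the prime divisors on $W$. Then $(W,B_W)$ is a Calabi--Yau sub-pair with the same log discrepancies as $(V,B)$.
\end{lemma}

\begin{proof}
Let $\alpha:U\to V$ and $\beta:U\to W$ be a common resolution. The divisor $\alpha^*(K_V+B)-\beta^*(K_W+B_W)$ is exceptional and numerically trivial over $W$. By the negativity lemma it is zero.
\end{proof}

From now on, a subscript naming a birational model denotes this transform.

\section{Degrees in dimension one}\label{sec:dim-one}

\begin{definition}
Let $(V,B)$ be an lc Calabi--Yau pair. A \emph{test boundary} for $(V,B)$ is a divisor $\Theta$ with coefficients in $J$ such that $K_V+\Theta$ is $\mbR$-Cartier and $(1-\ve)\Theta\le B$. We do not require $(V,\Theta)$ to be lc.
\end{definition}

\begin{lemma}\label{lem:curve}
Let $\Theta$ be a test boundary for $(V,B)$, and let $g:V\to Z$ be a morphism onto a projective variety of dimension $\dim V-1$. Then $K_V+\Theta$ is not $g$-ample.
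\end{lemma}

\begin{proof}
After Stein factorization, the generic fiber $F$ is a regular projective curve over $k(Z)$ with $H^0(F,\mcO_F)=k(Z)$. Take degrees over this field. By Riemann--Roch,
\[
0\le\deg B|_F=-\deg K_F=2-2h^1(F,\mcO_F),
\]
so $\deg B|_F$ is $0$ or $2$. Closed points have integral degree, so $\deg\Theta|_F\in\Sigma(J)$. Also $(1-\ve)\deg\Theta|_F\le\deg B|_F$. Hence $\deg\Theta|_F\le\deg B|_F$, trivially in the first case and by \eqref{eqn:gap} in the second. That is, $\deg(K_V+\Theta)|_F\le0$.
\end{proof}

\begin{lemma}\label{lem:restrict}
Let $\Theta$ be a test boundary for $(V,B)$, and let $S$ be a prime divisor with coefficient $1$ in both $B$ and $\Theta$.
\begin{enumerate}
\item $\Theta_S$ is a test boundary for the lc Calabi--Yau pair $(S^n,B_S)$.
\item If another prime divisor $S'$ has coefficient $1$ in both $B$ and $\Theta$, then every prime divisor on $S^n$ that maps into $S'$ has coefficient $1$ in both $B_S$ and $\Theta_S$.
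\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Supp\Theta\subseteq\Supp B$, Proposition \ref{pro:different} applies. Let $P$ be a prime divisor on $S^n$. In case (1) of that proposition, $P$ has coefficient $1$ in both differents. In case (2),
\[
\mult_PB_S=\frac{m-1+b}{m},\qquad \mult_P\Theta_S=\frac{m-1+f}{m},
\]
where $f\in\Sigma(J)$ and $(1-\ve)f\le b$. In particular $(1-\ve)\mult_P\Theta_S\le\mult_PB_S$. As $(S^n,B_S)$ is lc, we have $b\le1$. So \eqref{eqn:gap} with $s=2f$ gives $f\le1$, and then $\mult_P\Theta_S\in J$ by Lemma \ref{lem:dcc}. Finally, if $P$ maps into $S'$, then $S'$ contributes at least $1$ to both $b$ and $f$, so $b=f=1$.
\end{proof}

\section{Main Theorem}

\begin{definition}
A triple $(V,\Delta,B)$ with $\dim V=3$ is \emph{admissible} if
\begin{enumerate}
\item $(V,\Delta)$ is a sub-klt Calabi--Yau sub-pair,
\item $(V,B)$ is an lc Calabi--Yau pair with $B\ge(1-\ve)\Delta$, and
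\item every component of $\Delta$ that is not a component of $\rd B$ has coefficient in $I$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rmk:admissible}
Let $(V,\Delta,B)$ be admissible and let $V\bir W$ be as in Lemma \ref{lem:crepant}. Suppose that every prime divisor on $W$ that is exceptional over $V$ is an lc place of $(V,B)$. Such a divisor has coefficient $1$ in $B_W$ and less than $1$ in $\Delta_W$, and the other coefficients are the same as on $V$. So $(W,\Delta_W,B_W)$ is admissible.
\end{remark}

The main technical result is the following.

\begin{theorem}\label{thm:technical}
Let $(V,\Delta,B)$ be admissible, and let $S$ be an lc place of $(V,B)$. Then $S$ is the only lc place. Moreover, there is a birational map $V\bir W$ to a normal projective $\mbQ$-factorial variety of Picard number one, such that $S$ is a divisor on $W$ and every other prime divisor on $W$ is a divisor on $V$.
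\end{theorem}

\begin{proof}
Let $(Y,B_Y)$ be given by Theorem \ref{thm:dlt}. It is dlt and not klt, so $\rd{B_Y}\ne0$. Put
\[
E=\sum_{T\subseteq\rd{B_Y}}A(T;V,\Delta)\,T.
\]
This divisor is effective with support $\rd{B_Y}$. For small $s>0$ the pair $(Y,B_Y-sE)$ is klt, and $K_Y+B_Y-sE\num-sE$ is not pseudo-effective. By Theorem \ref{thm:mfs}, some MMP for this pair ends with a Mori fiber space.

Let $g:U\to Z$ be any extremal contraction of this MMP, possibly the last one. Let $E'$ be the push-forward of $E$ to $U$, and put $\Theta=\Delta_U+E'$. Thus $\Theta$ is obtained from $\Delta_U$ by raising the coefficients along $\rd{B_U}=\Supp E'$ to $1$. By Remark \ref{rmk:admissible}, $(U,\Delta_U,B_U)$ is admissible, so $\Theta$ is a test boundary for $(U,B_U)$. Since $g$ contracts a ray on which $K_U+B_U-sE'\num-sE'$ is negative, the divisor $K_U+\Theta\num E'$ is $g$-ample.

\begin{claim}\label{clm:contracted}
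If a component $T$ of $E'$ satisfies $\dim g(T)\le1$, then $Z$ is a point and $T$ is the only component of $E'$.
\end{claim}

\begin{proof}[Proof of the Claim]
By Lemma \ref{lem:restrict}(1), $\Theta_T$ is a test boundary for $(T^n,B_T)$. As $K_{T^n}+\Theta_T$ is ample over $g(T)$, Lemma \ref{lem:curve} shows that $g(T)$ is not a curve. So $g(T)$ is a point and $K_{T^n}+\Theta_T$ is ample.

Suppose that another component $T'$ of $E'$ meets $T$. Since $T'$ is $\mbQ$-Cartier, some curve $P\subseteq T^n$ maps into $T'$. By Lemma \ref{lem:restrict}(2), $P$ has coefficient $1$ in both $B_T$ and $\Theta_T$. Applying Lemma \ref{lem:restrict}(1) again gives a test boundary $\Theta_P$ on the curve $P^n$ with $K_{P^n}+\Theta_P$ ample. This contradicts Lemma \ref{lem:curve}.

Hence $T$ is disjoint from the other components of $E'$. Any curve $C\subseteq T$ is contracted by $g$, so $E'\cdot C>0$ and therefore $T\cdot C>0$. As $g$ is extremal, $T$ is $g$-ample. By the negativity lemma, an exceptional prime divisor of a birational morphism is not relatively ample, so $g$ is not birational. All fibers of $g$ then have positive dimension, so they all meet $T$, and $Z=g(T)$ is a point. Finally $T$ is ample, so it meets every prime divisor on $U$. Thus $E'$ has no other component.
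\end{proof}

By the claim, no birational step of the MMP contracts a component of $E$. Let $W\to Z$ be the final Mori fiber space. Lemma \ref{lem:curve} excludes $\dim Z=2$, so the claim applies to the transform of any component of $E$. Hence $Z$ is a point, $\rho(W)=1$, and $\rd{B_Y}$ is a prime divisor that survives on $W$. A dlt pair with $\rd{B_Y}$ prime is plt, so $\rd{B_Y}$ is the only lc place, and it equals $S$. Lastly, $Y\to V$ extracts only lc places and $Y\bir W$ extracts no divisor, so $W$ has the stated properties.
\end{proof}

\begin{corollary}\label{cor:stays-lc}
Let $(V,\Delta,B)$ be admissible, and let $S$ be an lc place of $(V,B)$. If $(V,B')$ is a Calabi--Yau pair with $B'\ge(1-\ve)\Delta$ and $A(S;V,B')=0$, then $(V,B')$ is lc.
\end{corollary}

\begin{proof}
Otherwise Lemma \ref{lem:segment} gives $B_t=(1-t)B+tB'$ such that $(V,B_t)$ is lc and has an lc place $T$ with $A(T;V,B')<0$. Then $T\ne S$, and $S$ is also an lc place of $(V,B_t)$. By Theorem \ref{thm:technical}, $\rd B$ is $0$ or $S$. So $\rd B\le\rd{B_t}$, and $(V,\Delta,B_t)$ is admissible. It has two lc places, which contradicts Theorem \ref{thm:technical}.
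\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\ve$ can be taken arbitrarily close to $1-2/\sigma$, it suffices to show that $\vol_X(-K_X)\le54/\ve^3$. Suppose not, and fix a smooth closed point $x\in X$.

By Lemma \ref{lem:two-points} there is a Calabi--Yau pair $(X,\Phi)$ with $\Phi\ge(1-\ve)\Delta$ and $\mult_x\Phi>3$. By Lemma \ref{lem:segment} there is a divisor $B$ on the segment from $\Delta$ to $\Phi$ such that $(X,B)$ is lc and has an lc place $S$ with
\[
A(S;X,\Phi)<0.
\]
The triple $(X,\Delta,B)$ is admissible. Let $X\bir W$ be given by Theorem \ref{thm:technical}. By Remark \ref{rmk:admissible}, $(W,\Delta_W,B_W)$ is admissible too, and $S$ is an lc place of $(W,B_W)$.

Now choose a smooth closed point $y\in X$ near which $X\bir W$ is an isomorphism and whose image $w\in W$ does not lie on $S$. By Lemma \ref{lem:two-points} there is a Calabi--Yau pair $(X,\Psi)$ with
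\[
\Psi\ge(1-\ve)\Delta,\qquad\mult_x\Psi>3,\qquad\mult_y\Psi>3.
\]

\textbf{Case I:} $A(S;X,\Psi)\ge0$. Then some divisor $B'$ on the segment from $\Phi$ to $\Psi$ has $A(S;X,B')=0$. The pair $(X,B')$ is Calabi--Yau and $B'\ge(1-\ve)\Delta$, so it is lc by Corollary \ref{cor:stays-lc}. But $\mult_xB'>3$, a contradiction.

\medskip
\textbf{Case II:} $A(S;X,\Psi)=-b<0$. Then $S$ has coefficient $1+b$ in $\Psi_W$. Since $\rho(W)=1$, there is a positive multiple $H$ of a prime divisor other than $S$ such that $H\num bS$. Put
\[
B'=\Psi_W-bS+H.
\]
By Lemma \ref{lem:crepant}, $K_W+B'\num0$. The coefficient of $S$ in $B'$ is $1$, and every other prime divisor on $W$ is a divisor on $X$. Hence $B'\ge0$, $B'\ge(1-\ve)\Delta_W$ and $A(S;W,B')=0$. By Corollary \ref{cor:stays-lc}, applied to $(W,\Delta_W,B_W)$, the pair $(W,B')$ is lc. But $\mult_wB'\ge\mult_y\Psi>3$, a contradiction.
\end{proof}

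\end{document}
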